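# Fusion of transfer matrices and Yang–Baxter equations to all orders for the string in $AdS_5\times S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At tree level, the fusion and exchange of Wilson lines on the string worldsheet in $AdS_5\times S^5$ are governed by two matrices $r$ and $s$. They obey the classical Yang–Baxter equation only up to a gauge transformation. We quantize this system to all orders in $\hbar$. We obtain a quasi-Hopf deformation of the twisted loop algebra, a unique rational $R$-matrix, fusion maps for gauge invariant insertions, and commuting transfer matrices obeying the fusion rules of the Yangian. We also prove that the associator cannot be removed, because the dimension of $S^5$ is odd. The construction is algebraic; it is not derived from worldsheet loop diagrams.

## 1 Introduction

The classical superstring in $AdS_5\times S^5$ has a flat connection with a spectral parameter. Its conserved charges come from the Wilson lines of this connection, the transfer matrices. In a lattice model one would now replace the classical $r$-matrix by a solution of the quantum Yang–Baxter equation and deduce that the charges commute. This route is closed for the string. Its Poisson brackets are not ultralocal and involve Maillet's pair of matrices $r,s$ [2], neither of which solves the classical Yang–Baxter equation.

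Mikhailov and Schäfer-Nameki [1] computed these matrices in the pure spinor formalism. They found that $r$ deforms the coproduct of the loop algebra, that $s$ appears at operator insertions, and that $r\pm s$ obey a Yang–Baxter equation modulo gauge transformations. These results hold at tree level. Quantum equations were conjectured, and the construction of commuting charges was left open.

The classical structure was later derived in the Hamiltonian formalism [3] and interpreted through a twist function [4]. Benichou [5] computed the part of the second-order fusion which gives the leading shifts in the T-system. The quadratic algebras of [6] do not apply, as explained in [1], and non-ultralocality remains an obstacle to quantizing monodromies [7]. We know of no all-order quantization of this $r$/$s$ system.

In this paper we give one. The starting point is to adjoin the insertion to the loop algebra as a new generator. The generalized Yang–Baxter equation of [1] then becomes the co-Jacobi identity of a Lie quasi-bialgebra, to which the quantization theorem of Enriquez and Halbout [13] applies. That theorem provides neither an $R$-matrix nor representations, and we construct both.

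The relation between quasi-Hopf algebras and curves with a meromorphic differential is due to Drinfeld [8], and was developed in [9,10]. Spectral $R$-matrices for Lie *bialgebras* were constructed by Etingof and Kazhdan [12]. Abedin and Niu [11] quantized bialgebras which generalized $r$-matrices define on cotangent Lie algebras. Associators have also appeared for long-range spin chains [18].

Section 2 states the results, and Sections 3–8 derive them. All statements concern formal power series in $\hbar$. They agree with the worldsheet calculation of [1] at the order computed there. We do not prove that they describe the renormalized worldsheet operators at higher orders.

## 2 Summary of results

### 2.1 Definitions

Let $\mathfrak g=\mathfrak{psl}(4|4)=\bigoplus_{j\in\mathbb Z_4}\mathfrak g_j$. The gauge algebra $\mathfrak g_0=\mathfrak{so}(5)\oplus\mathfrak{so}(5)$ is semisimple. The Casimir tensor is $C=\sum_jC_j$, with $C_j\in\mathfrak g_j\otimes\mathfrak g_{-j}$. The flat connection takes values in the twisted loop algebra
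$$\mathfrak a=\bigoplus_{n\in\mathbb Z}z^n\,\mathfrak g_{n\bmod 4}.$$
We regard elements of $\mathfrak a^{\otimes n}$ as $\mathfrak g^{\otimes n}$-valued Laurent polynomials in $z_1,\dots,z_n$. They are *equivariant*: $z_k\to iz_k$ acts as the grading automorphism of the $k$-th factor.

Subscripts label tensor factors together with their spectral parameters. Brackets and permutations are graded, and tensor products over $\mathbb C[[\hbar]]$ are completed. Alt is the signed sum over permutations, and cyc is the sum over cyclic permutations.

Put $w=z^4$ and $r^\pm=r\pm s$. The matrices of [1] are
$$r^+=\frac{2(w_2-1)^2}{w_1-w_2}\sum_{j=0}^3\Big(\frac{z_1}{z_2}\Big)^jC_j+2(w_2-1)C_0,\qquad s=\Big(\frac1{w_1w_2}-1\Big)\sum_{j=1}^3z_1^jz_2^{4-j}C_j. \tag{2.1}$$
Both are equivariant and $\mathfrak g_0$-invariant, with $r_{21}=-r_{12}$ and $s_{21}=s_{12}$. Near $z_1=z_2$ we have $r=C/(u_1-u_2)+\text{regular}$, where $u$ is the Zhukovsky variable:
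$$u=\frac14\,\frac{1+w}{1-w},\qquad \partial_u=\frac{(1-z^4)^2}{2z^3}\,\partial_z. \tag{2.2}$$
We write $\mathrm{CYB}(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$. Our $\hbar$ corresponds to $\pi i$ times the loop counting parameter of [1].

A *quasi-bialgebra* [8] is an algebra with a coproduct $\Delta$, a counit $\epsilon$, and an invertible associator $\Phi$. The associator obeys the pentagon identity and
$$(1\otimes\Delta)\Delta(h)=\Phi\,(\Delta\otimes1)\Delta(h)\,\Phi^{-1}. \tag{2.3}$$
A *twist* conjugates $\Delta$ by an element $F\equiv1\bmod\hbar$ and changes $\Phi$ accordingly. Deformations of enveloping algebras automatically have antipodes [8], so we call them quasi-Hopf algebras.

### 2.2 Fusion and exchange of transfer matrices

**Result 1.** *There is a quasi-Hopf algebra $H$ deforming $U(\mathfrak a)$, with product undeformed modulo $\hbar^2$, such that for $x\in\mathfrak a$*
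$$\Delta x=x_1+x_2+\tfrac\hbar2[r,x_1+x_2]+O(\hbar^2),\qquad \mathrm{Alt}\,\Phi=-\hbar^2\,\mathrm{CYB}(r)+O(\hbar^3). \tag{2.4}$$
*Moreover $\Phi=1+O(\hbar^2)$, and $H$ contains $\mathfrak g_0$ with undeformed bracket and coproduct.*

The first formula is the deformed coproduct of [1].

By symmetrization we identify $H$ with $\bigoplus_dS^d\mathfrak a\,[[\hbar]]$. Let $\mathcal U_k$ be the direct sum of the spaces $S^{d_1}\mathfrak a\otimes\dots\otimes S^{d_k}\mathfrak a$, in which we allow poles at $w=w'$ for variables $z,z'$ in *different* factors. We will see that $\mathcal U_k[[\hbar]]$ is an algebra containing $H^{\otimes k}$.

**Result 2.** *There is a unique $R\in\mathcal U_2[[\hbar]]$ with $R\,\Delta(h)=\Delta^{\rm op}(h)\,R$ for all $h\in H$ and $(\epsilon\otimes\epsilon)R=1$. It satisfies*
$$R=1-\hbar r+O(\hbar^2),\qquad R_{21}R_{12}=1,$$
$$(\Delta\otimes1)R=\Phi_{312}R_{13}\Phi_{132}^{-1}R_{23}\Phi_{123},\qquad(1\otimes\Delta)R=\Phi_{231}^{-1}R_{13}\Phi_{213}R_{12}\Phi_{123}^{-1}, \tag{2.5}$$
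$$R_{12}\Phi_{312}R_{13}\Phi_{132}^{-1}R_{23}\Phi_{123}=\Phi_{321}R_{23}\Phi_{231}^{-1}R_{13}\Phi_{213}R_{12}. \tag{2.6}$$

A *line* is an $H$-module, free of finite rank over $\mathbb C[[\hbar]]$, with finite *support*. The support is a set of values of $w$. At each order in $\hbar$, the action of an element of $S^d\mathfrak a$ must depend only on a finite jet at points whose coordinates all lie over this set.

Fusion of lines is the tensor product. For disjoint supports, $R$ followed by the permutation gives an isomorphism $\check R_{VW}:V\otimes W\to W\otimes V$.

### 2.3 Wilson lines with insertions

A gauge invariant insertion between two lines is an element of $\mathrm{Ins}(V,V')=\mathrm{Hom}_{\mathfrak g_0}(V,V')$. An example is the switch operator of [1], which changes the spectral parameter.

**Result 3.** *For every line $W$ there are linear fusion maps*
$$\mathcal G_+^W:\mathrm{Ins}(V,V')\to\mathrm{Ins}(V\otimes W,V'\otimes W),\qquad\mathcal G_-^W:\mathrm{Ins}(V,V')\to\mathrm{Ins}(W\otimes V,W\otimes V').$$
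*They are natural with respect to $H$-linear maps of $V,V',W$, and are the identity for the trivial line $W=\mathbb C$. They send an $H$-linear $O$ to $O\otimes1$ and $1\otimes O$. To all orders,*
$$\begin{aligned}\mathcal G_+^{W\otimes X}(O)&=\Phi\;\mathcal G_+^X\mathcal G_+^W(O)\;\Phi^{-1},\\ \mathcal G_-^W\mathcal G_+^X(O)&=\Phi\;\mathcal G_+^X\mathcal G_-^W(O)\;\Phi^{-1},\\ \mathcal G_-^W\mathcal G_-^X(O)&=\Phi\;\mathcal G_-^{W\otimes X}(O)\;\Phi^{-1}.\end{aligned} \tag{2.7}$$
*To first order, $\mathcal G_+(O)=O_1-\frac\hbar2[s,O_1]$ and $\mathcal G_-(O)=O_2+\frac\hbar2[s,O_2]$.*

Equations (2.5)–(2.7) are our quantum form of the generalized Yang–Baxter equation. Antisymmetrizing (2.7) at order $\hbar^2$ returns the classical equation of [1]. The first-order formulas give
$$R\,\mathcal G_+(O)\,R^{-1}=\mathcal G_-(O)_{21}+\hbar\,\big(O\,r^+_{\rm in}-r^+_{\rm out}\,O\big)+O(\hbar^2), \tag{2.8}$$
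which is the exchange relation of [1]. In categorical language, Result 3 says that insertions form a Tambara module [19].

### 2.4 Families of lines and commuting charges

Let $Y$ be the Yangian of $\mathfrak{psl}(4|4)$ [16].

**Result 4.** *Every finite-dimensional $Y$-module $V$ gives a family of lines $V(\zeta)$, supported at $w=\zeta^4$, which reduces modulo $\hbar$ to the evaluation representation. The functor $V\mapsto V(\zeta)$ is exact and respects tensor products. The Yangian shift by $a\hbar$ becomes exactly $u\to u+a\hbar$. On such lines, order by order, $\Phi$ and $\mathcal G_\pm$ are Laurent polynomials in the spectral parameters, and $R$ has additional poles only at $\zeta_1^4=\zeta_2^4$.*

Now let a line $V$, which may be a product of several lines, end on an insertion $v\in\mathrm{Ins}(\mathbb C,V)=V^{\mathfrak g_0}$. We encircle the endpoint by a closed line $W(\zeta)$. With associators suppressed, this gives
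$$L^W(v)=\mathcal G_-^{W^*}\mathcal G_+^W(v)\circ c_W,\qquad T_W(\zeta)\,v=(e_W\otimes1)(1\otimes\check R_{VW})\,L^W(v). \tag{2.9}$$
Here $c_W:\mathbb C\to W^*\otimes W$ and $e_W:W^*\otimes W\to\mathbb C$ are the coevaluation and evaluation maps of Section 7.2.

**Result 5.** *To all orders, $[T_W(\zeta),T_X(\zeta')]=0$. Moreover $T_X(\zeta)T_W(\zeta)=T_{W\otimes X}(\zeta)$, and $T_W$ is additive in exact sequences. Thus every relation in the Grothendieck ring of $Y$ holds for these transfer matrices, with uncorrected shifts of $u$.*

### 2.5 The associator

**Result 6.** *There is no even $f\in\Lambda^2\mathfrak a$ for which $r+f$ solves the classical Yang–Baxter equation. Hence no quasi-Hopf algebra with the classical limit (2.4) can be twisted into a Hopf algebra with $\Phi=1$.*

### 2.6 Outline of the calculation

Section 3 encodes $r$ and $s$ in one classical algebra. Sections 4 and 5 quantize it and give Results 1 and 3. Section 6 constructs $R$ order by order. Section 7 compares $H$ with the Yangian and gives Results 4 and 5. Section 8 proves Result 6.

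## 3 Classical algebra of lines and insertions

A *Lie quasi-bialgebra* is a Lie superalgebra $\mathfrak b$, with bracket $\mu$, together with a 1-cocycle $\delta:\mathfrak b\to\Lambda^2\mathfrak b$ and an element $\varphi\in\Lambda^3\mathfrak b$ such that
$$\mathrm{cyc}\,(\delta\otimes1)\delta(x)=[x_1+x_2+x_3,\varphi],\qquad\mathrm{Alt}\,(\delta\otimes1\otimes1)\varphi=0. \tag{3.1}$$
The *classical twist* by $f\in\Lambda^2\mathfrak b$ is
$$\delta_f(x)=\delta(x)+[f,x_1+x_2],\qquad\varphi_f=\varphi-\mathrm{cyc}\,(\delta\otimes1)f-\mathrm{CYB}(f).$$
It preserves these axioms [8].

### 3.1 The loop algebra

On $\mathfrak a$ we set
$$\delta(x)=[r,x_1+x_2],\qquad\varphi=-\mathrm{CYB}(r). \tag{3.2}$$
Both are Laurent polynomials. By equivariance it suffices to check the residues at $z_1=z_2$. These are proportional to $[C,x_1+x_2]$ and $[C_{12},r_{13}+r_{23}]$, and vanish by the invariance of $C$. Note that $\delta(\mathfrak g_0)=0$.

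It is enough to verify (3.1) at $n=3$ or $4$ points with distinct $w_i$. Evaluation at these points maps $\mathfrak a$ to $\mathfrak g^{\oplus n}$. The components in question are then those obtained by twisting the trivial structure on $\mathfrak g^{\oplus n}$ by $\sum_{i\ne j}r(z_i,z_j)$. So (3.1) holds.

The same formula shows that a classical twist of (3.2) replaces $r$ by $r+f$. For the untwisted analogue of this subsection see [10].

### 3.2 The generalized classical Yang–Baxter equation

The equation found in [1] says that
$$\Gamma=[r^+_{13},r^+_{12}]+[r^+_{23},r^+_{12}]+[r^-_{23},r^+_{13}]$$
has its first leg in $\mathfrak g_0$. Here is a short proof.

By (2.1), $\Gamma$ is regular at $z_1=0$ and $z_1=\infty$. Its residues at $z_1=z_2$ and $z_1=z_3$ are proportional to $[r^+_{13}+r^+_{23},C_{12}]$ and $[C_{13},r^+_{12}+r^+_{32}]$, and both vanish. So $\Gamma$ is independent of $z_1$, and equivariance puts its first leg in $\mathfrak g_0$.

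### 3.3 The insertion as a generator

Let $\tilde{\mathfrak a}$ be generated by $\mathfrak a$ and an even element $\mathcal O$, with the only new relation $[\mathfrak g_0,\mathcal O]=0$. It is graded by the number of $\mathcal O$'s. Define
$$\delta(\mathcal O)=[s,\mathcal O_2-\mathcal O_1]. \tag{3.3}$$
Since $s$ is $\mathfrak g_0$-invariant and $\delta(\mathfrak g_0)=0$, this respects the relation. Hence $\delta$ extends to a 1-cocycle on $\tilde{\mathfrak a}$.

We claim that $(\tilde{\mathfrak a},\delta,\varphi)$ is a Lie quasi-bialgebra. Both sides of the first equation in (3.1) are 1-cocycles in $x$, so only $x=\mathcal O$ remains to be checked. With $D_{123}=(\delta\otimes1)s=[r_{12},s_{13}+s_{23}]$, we have
$$(\delta\otimes1)\delta(\mathcal O)=[D_{123},\mathcal O_3-\mathcal O_1-\mathcal O_2]+\big[s_{13}+s_{23},[s_{12},\mathcal O_1-\mathcal O_2]\big].$$
The part of the cyclic sum containing $\mathcal O_1$ is $[Z,\mathcal O_1]$, where
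$$Z=D_{231}-D_{123}-D_{312}+[s_{13},s_{12}]+[s_{23},s_{12}]-[s_{23},s_{13}].$$
Now substitute $r^\pm=r\pm s$ in $\Gamma$. The terms quadratic in $r$ give $\varphi$, the mixed terms give the three $D$'s, and the remaining terms give the three commutators of $s$. Thus
$$\Gamma=Z+\varphi. \tag{3.4}$$
In particular $\Gamma\in\mathfrak g_0\otimes\mathfrak a\otimes\mathfrak a$, so $[\Gamma,\mathcal O_1]=0$. Therefore $[Z,\mathcal O_1]=[\mathcal O_1,\varphi]$. The other two positions of $\mathcal O$ follow by cyclic symmetry, and the claim is proved.

So the co-Jacobi identity for $\mathcal O$ is exactly the generalized Yang–Baxter equation acting on a gauge invariant insertion.

## 4 Construction of $\Delta$ and $\Phi$

### 4.1 The quantization functor

We use the following theorems. They are formulated through universal formulas (props), so they apply to super vector spaces, also with completed tensor products.

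**(Q1)** [13] For every Lie quasi-bialgebra $\mathfrak b$, the space $S(\mathfrak b)[[\hbar]]$ carries a quasi-bialgebra structure $Q(\mathfrak b)$ deforming $U(\mathfrak b)$. On given symmetric powers, the coefficient of $\hbar^n$ in each structure map is a finite sum of compositions of permutations, $\mu$, $\delta$ and $\varphi$, with $\#\delta+2\#\varphi=n$. These sums do not depend on $\mathfrak b$. In particular, $Q$ is a functor and respects gradings.

**(Q2)** [12,13] One can choose $Q$ to be the Etingof–Kazhdan functor when $\varphi=0$. Then modulo $\hbar^2$ the product is undeformed, $\Phi=1$, and $\Delta x=x_1+x_2+\frac\hbar2\delta(x)$. Also $\mathrm{Alt}\,\Phi=\hbar^2\varphi$ modulo $\hbar^3$.

**(Q3)** [13] If $\mathfrak b_f$ is a classical twist of $\mathfrak b$, then $Q(\mathfrak b_f)$ is isomorphic to a twist of $Q(\mathfrak b)$. The isomorphism and the twist are trivial modulo $\hbar$, and are given by universal formulas in $\mu,\delta,\varphi,f$.

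**(Q4)** [12,15] For $\varphi=0$, the functor $Q$ is an equivalence between Lie bialgebras over $\mathbb C[[\hbar]]$ and quantized enveloping algebras.

We put $\tilde H=Q(\tilde{\mathfrak a})$. Its part of degree zero in $\mathcal O$ is $H=Q(\mathfrak a)$, and we call its part of degree one $H_1$.

### 4.2 The gauge algebra

All tensor powers of $U(\tilde{\mathfrak a})$ are sums of finite-dimensional $\mathfrak g_0$-modules. By Whitehead's lemmas, the cohomology groups $H^1$ and $H^2$ of $\mathfrak g_0$ vanish in any such module.

The inclusion $\mathfrak g_0\to H$ is a Lie homomorphism modulo $\hbar^2$. The obstructions to correcting it at higher orders lie in $H^2$, so it becomes an exact homomorphism $\iota$.

Since $\delta(\mathfrak g_0)=0$, the homomorphisms $\Delta\iota$ and $\iota\otimes1+1\otimes\iota$ agree modulo $\hbar^2$. At each higher order their difference is a 1-cocycle with values in $\ker\epsilon\otimes\ker\epsilon$. They are therefore conjugate by a twist $F\in H\otimes H$ with $F\equiv1\bmod\hbar^2$.

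From now on $H$ and $\tilde H$ denote the algebras twisted by $F$, and we identify $\mathfrak g_0$ with $\iota(\mathfrak g_0)$. This twist does not affect (Q2). Result 1 follows.

## 5 Insertions and the generalized YBE

We correct $\mathcal O\in H_1$ at orders $\hbar^2$ and higher so that it commutes with $\mathfrak g_0$. This is possible because $H^1$ vanishes. Appendix A makes a particular choice of this correction, which ensures that $H$-linear insertions fuse trivially.

The algebra $U(\tilde{\mathfrak a})$ is generated by $U(\mathfrak a)$ and $\mathcal O$, subject only to $[\mathfrak g_0,\mathcal O]=0$. Its part of degree one is therefore $U(\mathfrak a)\otimes_{U(\mathfrak g_0)}U(\mathfrak a)$. Consider the map
$$H\otimes_{U(\mathfrak g_0)[[\hbar]]}H\to H_1,\qquad a\otimes b\mapsto a\,\mathcal O\,b. \tag{5.1}$$
Lifting a Poincaré–Birkhoff–Witt basis shows that $H$ is topologically free over $U(\mathfrak g_0)[[\hbar]]$. So both sides of (5.1) are topologically free over $\mathbb C[[\hbar]]$. The map is an isomorphism modulo $\hbar$, and hence an isomorphism.

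It follows that any $O\in\mathrm{Ins}(V,V')$ can be substituted for $\mathcal O$. More precisely, it defines a unique bimodule map $H_1\to\mathrm{Hom}(V,V')$ with $\mathcal O\mapsto O$. Since $\Delta$ preserves degrees,
$$\Delta\mathcal O=G_++G_-,\qquad G_+\in H_1\otimes H,\quad G_-\in H\otimes H_1.$$
We define $\mathcal G_\pm^W(O)$ by substituting $O$ in $G_\pm$ and letting the other factor act on $W$.

These operators are gauge invariant, because $\Delta\mathcal O$ commutes with $\Delta(\mathfrak g_0)$. Naturality holds because $H$-linear maps commute with all the remaining factors. The statement about $W=\mathbb C$ is the counit axiom.

Now apply (2.3) to $h=\mathcal O$ and separate the terms by the position of the factor $H_1$. For example, write $G_+=\sum a\mathcal Ob\otimes c$. The part of $(\Delta\otimes1)\Delta\mathcal O$ with $H_1$ in the first position is
$$\sum\Delta(a)\,G_+\,\Delta(b)\otimes c,$$
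which represents $\mathcal G_+^X\mathcal G_+^W(O)$. The same part of $(1\otimes\Delta)\Delta\mathcal O$ is $(1\otimes\Delta)G_+$, which represents $\mathcal G_+^{W\otimes X}(O)$. This is the first line of (2.7). The second and third positions give the other two lines.

The first-order terms follow from (3.3) and (Q2). Applying Alt to (2.3) at order $\hbar^2$ gives (3.1), which for $\mathcal O$ is $[\Gamma,\mathcal O_1]=0$. This proves Result 3.

## 6 The $R$-matrix

### 6.1 Locality

At each order, the product and coproduct of $H$ are built from four operations on functions of several variables:

- permuting the variables together with their tensor factors;
- tensoring with a fixed tensor, such as $\varphi$ or a coefficient of $F$;
- setting two variables equal and taking the bracket;
- replacing $f(z)$ by $[r(z,z'),\,f(z)\otimes1+1\otimes f(z')]$.

These operations create no new kinds of poles. They therefore extend to $\mathcal U_k$, where the bracket is only taken inside one factor. They also have two locality properties.

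**(L1)** A finite jet of the output at a point depends only on finite jets of the input, at points whose coordinates are taken from those of the output point.

**(L2)** If the input is a single $x\in\mathfrak a$, then at generic points the output has the form $\sum_i\mathcal D_i\,x(z_i)$, where the $\mathcal D_i$ are differential operators with rational coefficients.

Both properties are checked on each operation. For the bracket in (L2), one takes the constant term of the Laurent expansion in the difference of the two variables.

An element of $\mathcal U_k$ is a sum of terms $f/P^N$, where $f$ is a Laurent polynomial and $P$ is the product of the allowed differences $w-w'$. At finitely many points with $P\ne0$, the function $P^{-N}$ can be matched to any finite order by a polynomial in $P$. By (L1), every identity between our operations thus extends from Laurent polynomials to $\mathcal U_k$.

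In particular, $\mathcal U_k[[\hbar]]$ is an associative algebra, and the maps $\Delta$ and $\epsilon$ on any factor are homomorphisms obeying (2.3). The same approximation shows that tensor products of lines are lines, and that $\mathcal U_k[[\hbar]]$ acts on a product of $k$ lines with disjoint supports.

### 6.2 Two lemmas

The algebra $\mathfrak a$ acts on $\mathcal U_k$ by $x\cdot X=\sum_ix^{(i)}X$, where $x^{(i)}$ is $\mathrm{ad}\,x(z_i)$ in the $i$-th copy of $\mathfrak g$. We use two facts: $\mathfrak g$ has no centre, and the jets of $x$ at points with distinct $w_i$ can be prescribed independently.

**Lemma 1.** *An $\mathfrak a$-invariant rational function of $n\ge1$ variables with values in $\mathfrak g^{\otimes n}$ vanishes.*

*Proof.* At a generic point, choose $x$ to vanish at every $z_i$ except $z_1$. The value of the function is then killed by $\mathrm{ad}\,\mathfrak g$ in the first factor, so it is zero. ∎

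**Lemma 2.** *Let $d,e\ge1$. Let $c$ be a 1-cocycle on $\mathfrak a$ of the form (L2), with values in the summand of $\mathcal U_2$ of bidegree $(d,e)$. Then $c(x)=x\cdot X$ for a unique $X$ in that summand.*

*Proof.* Put $n=d+e$, and write $c=\sum_ic_i$, where $c_i(x)=\mathcal D_ix(z_i)$. At a generic point, take $x$ with non-zero jet only at $z_i$, and $y$ with non-zero jet only at $z_j$, where $i\ne j$. We treat them as even, using Grassmann parameters. The cocycle condition gives
$$x^{(i)}c_j(y)=y^{(j)}c_i(x). \tag{6.1}$$

Since $\mathfrak g$ has no centre, there are $y_\alpha\in\mathfrak g$ and $P_\alpha\in\mathrm{End}\,\mathfrak g$ with $\sum_\alpha P_\alpha\,\mathrm{ad}\,y_\alpha=1$. Regard $y_\alpha$ as a constant jet and define the rational function
$$X=\sum_\alpha P_\alpha^{(n)}c_n(y_\alpha).$$
For $i<n$, equation (6.1) gives $x^{(i)}X=c_i(x)$. Using it again,
$$x^{(1)}\big(c_n(y)-y^{(n)}X\big)=y^{(n)}c_1(x)-y^{(n)}c_1(x)=0$$
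for all $x$. Hence $c_n(y)=y^{(n)}X$, and $c(x)=x\cdot X$. By Lemma 1, $X$ is unique. It is therefore equivariant, and symmetric in each group of variables.

It remains to locate the poles. Suppose that $X$ has a pole along an irreducible divisor in $(\mathbb C^*)^n$ which is not allowed in $\mathcal U_2$. Since $x\cdot X$ is regular there, the leading coefficient of the pole is killed by every $x$. At a generic point of the divisor at most two of the $w_i$ coincide, and they belong to the same group. The other group is not empty, so some $w_i$ differs from all the others. The argument of Lemma 1 applied to this variable shows that the leading coefficient vanishes, a contradiction. ∎

### 6.3 Existence and the Yang–Baxter equation

Suppose that $R'\equiv1\bmod\hbar$ satisfies $(\epsilon\otimes1)R'=(1\otimes\epsilon)R'=1$ and
$$R'\Delta(h)R'^{-1}-\Delta^{\rm op}(h)=\hbar^nc(h)+O(\hbar^{n+1}).$$
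For $n=1$ we can take $R'=1$.

The left side is a difference of two homomorphisms. So $c$ is a derivation on $U(\mathfrak a)$, and its restriction to $\mathfrak a$ is a 1-cocycle. This cocycle has the form (L2) and involves finitely many bidegrees. The counit axioms show that its components of bidegree $(d,0)$ and $(0,e)$ vanish.

Lemma 2 gives $c(x)=[x_1+x_2,X]$. Replacing $R'$ by $(1+\hbar^nX)R'$ removes the error at order $\hbar^n$ and preserves the normalization. Induction constructs $R$. At the first step $c=\delta$, so $X=-r$.

An element of $\mathcal U_k[[\hbar]]$ which commutes with an iterated coproduct of $H$ is a scalar. Indeed, its lowest non-scalar coefficient would be $\mathfrak a$-invariant, contrary to Lemma 1. This proves the uniqueness of $R$.

It also proves the identities in Result 2. In each of them, the two sides are invertible, intertwine the same pair of iterated coproducts, and have counit 1. Their ratio is therefore 1.

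## 7 Families of lines and commuting charges

### 7.1 Comparison with the Yangian

Let $\mathfrak y=\mathfrak g[\tau]$, with the cobracket defined by $C/(\tau_1-\tau_2)$ and with $\varphi=0$. The Hopf algebra $Q(\mathfrak y)$ is graded by $\deg\tau=\deg\hbar=1$. Appendix B identifies it with the Yangian $Y$. A finite-dimensional Yangian module thus gives a module $V[[\hbar]]$, on which an element of $\tau$-degree $k$ acts as $\hbar^k$ times a constant matrix.

Put $K=\mathbb C[\zeta^{\pm1}]$ and $\hat{\mathfrak y}=\mathfrak g\otimes K[[\tau]]$. By (2.2), the vector field $\partial_u$ preserves Laurent polynomials. Taylor expansion therefore defines a homomorphism
$$\mathfrak a\to\hat{\mathfrak y},\qquad x\mapsto(e^{\tau\partial_u}x)(\zeta). \tag{7.1}$$
Consider
$$f=r-\frac C{u_1-u_2}=r-\frac{2(1-w_1)(1-w_2)}{w_1-w_2}\,C.$$
This is a Laurent polynomial divided by $(w_1-w_2)/(z_1-z_2)$. On the diagonal the denominator is $4\zeta^3$, which is invertible in $K$. So $f$ expands to an element of the completed $\Lambda^2\hat{\mathfrak y}$.

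For $\zeta^4\ne1$ we have $u_1-u_2=\tau_1-\tau_2$, and $C/(\tau_1-\tau_2)$ solves the classical Yang–Baxter equation. Hence (7.1) carries the data (3.2) to the classical twist $\hat{\mathfrak y}_f$. This is an identity over $K$, so it holds for all $\zeta$.

By (Q1) and (Q3) we obtain an algebra homomorphism $H\to Q(\hat{\mathfrak y})$ which preserves the coproduct and the associator up to a twist. The action on $V[[\hbar]]$ extends to $Q(\hat{\mathfrak y})$, because $\tau$-degree $k$ acts at order $\hbar^k$. We define $V(\zeta)$ as the pullback.

Each $\delta$ lowers the $\tau$-degree by one and comes with a factor $\hbar$. At each order the action therefore depends on a finite jet at $\zeta$, so $V(\zeta)$ is a line. Pullback is exact, and the twist gives isomorphisms $V(\zeta)\otimes W(\zeta)\cong(V\otimes W)(\zeta)$ compatible with the associators.

The shift $\tau\to\tau+a\hbar$ is an automorphism of the Lie bialgebra $\hat{\mathfrak y}[[\hbar]]$. It changes both (7.1) and the expansion of $f$ in the same way as $\zeta\to e^{a\hbar\partial_u}\zeta$. The universal formulas commute with it, which proves the statement about shifts.

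Finally, matrix elements are $K$-linear combinations of Taylor coefficients of $\Phi$, $G_\pm$ and $R$. This gives the stated dependence on the spectral parameters, and completes Result 4.

By Whitehead's lemma we may choose a basis of $V(\zeta)$ over $K[[\hbar]]$ in which $\mathfrak g_0$ acts by its classical matrices. The switch operator $V(\zeta_{\rm in})\to V(\zeta_{\rm out})$ is then the unit matrix, as in [1].

There are many modules to which this applies. Let $N$ be a tensor product of vector representations of the Yangian of $\mathfrak{gl}(4|4)$. The quantum Berezinian is group-like and acts on $N$ by a scalar, so it acts trivially on $N^*\otimes N$. Thus $N^*\otimes N$ is a $Y$-module. The adjoint representation is a subquotient for $N=\mathbb C^{4|4}$.

### 7.2 Closed lines

The algebra $Q(\mathfrak y)$ is generated by $x$ and $x\tau$, for $x\in\mathfrak g$. By the grading, $x$ is primitive and
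$$\Delta(x\tau)=x\tau\otimes1+1\otimes x\tau+\tfrac\hbar2[C,x\otimes1]$$
holds exactly. So the antipode is $S(x\tau)=-x\tau$, plus a multiple of the adjoint Casimir applied to $x$. This Casimir vanishes for $\mathfrak{psl}(4|4)$, and therefore $S^2=1$.

Consequently both standard maps $\mathbb C\to W^*\otimes W$ and $W^*\otimes W\to\mathbb C$ are $Y$-linear. Their images under the functor of Section 7.1 are the maps $c_W$ and $e_W$ in (2.9).

By the pentagon identity and (2.7), we may omit brackets and associators. Naturality and (2.7) give
$$L^XL^W(v)=\mathcal G_-^{X^*\otimes W^*}\mathcal G_+^{W\otimes X}(v)\circ(1\otimes c_W\otimes1)\,c_X. \tag{7.2}$$
Using also (2.5),
$$T_XT_W\,v=\big(e_X(1\otimes e_W\otimes1)\otimes1\big)\,(1\otimes\check R_{V,W\otimes X})\,L^XL^W(v). \tag{7.3}$$
For equal spectral parameters this says that $T_XT_W=T_{W\otimes X}$.

Now let $W$ and $X$ have different supports, and put $\alpha=\check R_{X^*W^*}$ and $\beta=\check R_{WX}$. Consider the orderings of $X^*,X,W^*,W$ in which $X^*$ precedes $X$ and $W^*$ precedes $W$. By (2.5) and $R_{21}R_{12}=1$, exchanges give a canonical isomorphism between any two such orderings.

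By naturality, these isomorphisms carry $c_X\otimes c_W$ to each of the two nested coevaluations. The same is true for the evaluations. One of these isomorphisms is $\alpha\otimes\beta$, so
$$(\alpha\otimes\beta)(1\otimes c_W\otimes1)\,c_X=(1\otimes c_X\otimes1)\,c_W,\qquad e_W(1\otimes e_X\otimes1)(\alpha\otimes\beta)=e_X(1\otimes e_W\otimes1).$$
The first equation, together with (7.2) and naturality in the spectator lines, gives an exact relation of $RTT$ type:
$$(\check R_{X^*W^*}\otimes1\otimes\check R_{WX})\,L^XL^W=L^WL^X. \tag{7.4}$$
Substitute this in (7.3) with $W$ and $X$ interchanged, and move $\beta$ through $\check R_{V,X\otimes W}$ by naturality. The second equation then gives $T_WT_X=T_XT_W$. By rationality this extends to coinciding supports.

All operators in (2.9) act on $W^*$ and $W$ through elements of the completed Yangian which do not depend on $W$. So $T_Wv$ is a sum of terms $\mathrm{str}_W(S(a)b)\,v'$, with $a,b,v'$ independent of $W$. Supertraces are additive in exact sequences. This proves Result 5.

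These operators deform the familiar ones. Take $W$ adjoint, and let $V$ be a product of adjoint lines at a point $\zeta_0$ with $\zeta_0^4\ne1$. Expand in $\varepsilon=u(\zeta_0)-u(\zeta)$.

For each factor of $V$, the Yangian $R$-matrix dressed by the twist of Section 7.1 is an $H$-intertwiner. It agrees with $R$ up to a scalar, because the product of the two lines is irreducible modulo $\hbar$. The twist, $\Phi$ and $\mathcal G_\pm$ are regular in $\varepsilon$ and trivial modulo $\hbar$. So for $\hbar\to0$ at fixed $\hbar/\varepsilon$, and up to a scalar factor, $T_W$ becomes the transfer matrix of the rational $\mathfrak{psl}(4|4)$ spin chain.

## 8 Why the associator is needed

Section 7.1 removes the associator near any given value of $z$. We now show that this cannot be done globally. The method of lattices used here goes back to Stolin [20].

Suppose that $r+f$ solves the classical Yang–Baxter equation. Its component in the even part of $\mathfrak g$ is again a solution. So is the further projection $\rho$ to the simple ideal
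$$\mathfrak s=\mathfrak{so}(6)=\mathfrak s_0\oplus\mathfrak s_2,\qquad\dim\mathfrak s_2=5.$$
Up to a Laurent polynomial,
$$\rho=\frac{2(w_2-1)^2}{w_1-w_2}\Big(C_0+\frac{z_1^2}{z_2^2}\,C_2\Big), \tag{8.1}$$
where the $C_j$ are now those of $\mathfrak s$.

Let $\hat{\mathfrak s}=\mathfrak s_0((w))\oplus z^2\mathfrak s_2((w))$, a Lie algebra over $\mathbb C((w))$. Let $\kappa$ be its $\mathbb C((w))$-valued invariant form, dual to $C$. Define
$$(X,X')=\mathrm{Res}_{w=0}\,\kappa(X,X')\,du.$$
Expand $\rho$ in increasing powers of $z_1$. Let $L\subset\hat{\mathfrak s}$ consist of all $(1\otimes\lambda)\rho$, where $\lambda$ is any linear functional on the Laurent polynomials in the second factor. The orders of the poles of elements of $L$ are uniformly bounded.

*$L$ is a subalgebra.* The Yang–Baxter equation reads
$$[\rho_{12},\rho_{13}]=[\rho_{23},\rho_{12}+\rho_{13}].$$
The right side is the cobracket defined by $\rho$, applied to the second leg of $\rho$. Applying $\lambda\otimes\lambda'$ to the last two legs gives $[L,L]\subset L$.

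*$L$ contains $L^\perp$.* Let $X\in L^\perp$. Then pairing $X$ with the first leg of $\rho$ gives zero when $\rho$ is expanded in $z_1$. The expansions of $1/(w_1-w_2)$ in $w_2$ and in $w_1$ differ by the formal delta function. By (8.1) and $2(w-1)^2du=dw$, the same pairing gives $X(z_2)$ when $\rho$ is expanded in $z_2$. By antisymmetry, this second pairing equals $-(1\otimes\lambda)\rho$ with $\lambda=(X,\cdot)$. Thus $X\in L$.

Let $\Lambda=\mathbb C[[w]]\,L$. It has bounded poles. It also contains $L^\perp$, and hence all series vanishing to sufficiently high order. So $\Lambda$ is a lattice, closed under the bracket, and
$$\Lambda^\perp\subset L^\perp\subset L\subset\Lambda.$$
Since $du/dw$ is invertible in $\mathbb C[[w]]$, the space $\Lambda^\perp$ is the dual lattice of $\Lambda$ for $\kappa$.

The form $\kappa$ is a non-zero constant multiple of the Killing form of $\hat{\mathfrak s}$. For $X,X'\in\Lambda$, the operator $\mathrm{ad}X\,\mathrm{ad}X'$ preserves $\Lambda$, so its trace lies in $\mathbb C[[w]]$. This gives $\Lambda\subset\Lambda^\perp$.

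Therefore $\Lambda$ is self-dual, and its Gram determinant has order zero in $w$. But in a basis taken from $\mathfrak s_0$ and $z^2\mathfrak s_2$, the Gram determinant is a non-zero multiple of $w^5$. A change of basis multiplies it by a square. Since 5 is odd, this is a contradiction.

Finally, a twist which preserves $\Phi\equiv1\bmod\hbar^2$ changes the classical limit by a classical twist [8,14]. It replaces $\varphi$ by $-\mathrm{CYB}(r+f)$, which we have shown is never zero. This proves Result 6.

## 9 Conclusions and Discussion

The tree-level fusion and exchange relations of [1] extend consistently to all orders. The failure of the classical Yang–Baxter equation becomes an associator. The matrix $s$ becomes the coproduct of the insertion. The associator cannot be twisted away, but it does not prevent the construction of commuting charges.

The main open question is whether the renormalized worldsheet Wilson lines realize this particular algebra. Section 6 reduces part of that question, because its proof uses only the locality properties of Section 6.1. Any quasi-Hopf deformation of $U(\mathfrak a)$ with these properties has a unique $R$-matrix, and this matrix satisfies (2.6). So if worldsheet fusion is associative and local in this sense, the Yang–Baxter equation has no separate anomaly.

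We have not treated insertions which are not gauge invariant, or convergence in $\hbar$. The T-system of [5] requires traces over infinite-dimensional representations, and these are not covered by Result 5.

## Appendix A: The trivial insertion

Let $c$ be central with $\delta(c)=0$. By (3.3), the map $\mathcal O\mapsto c$ is a morphism $\tilde{\mathfrak a}\to\mathfrak a\oplus\mathbb Cc$. It induces a surjection from $H_1$ to the degree-one part $H_1'$ of $Q(\mathfrak a\oplus\mathbb Cc)$, twisted by $F$.

We first show that $c$ can be corrected so that it is primitive and commutes with $H$. This holds modulo $\hbar^2$ by (Q2). Suppose that it holds modulo $\hbar^n$. Modulo $\hbar^{n+1}$, write
$$[c,x]=\hbar^nD(x)\,c,\qquad\Delta c=c_1(1+\hbar^n\alpha)+c_2(1+\hbar^n\beta).$$
At this order $\Phi$ commutes with each $c_i$. With $\alpha_{12,3}=(\Delta\otimes1)\alpha$ and so on, equation (2.3) gives
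$$\alpha_{1,2}+\alpha_{12,3}=\alpha_{1,23},\qquad\beta_{1,2}+\alpha_{12,3}=\alpha_{2,3}+\beta_{1,23},\qquad\beta_{12,3}=\beta_{2,3}+\beta_{1,23}.$$

Applying $\epsilon$ to the first factor of the first equation gives $\alpha=\Delta y-y\otimes1$, where $y=(\epsilon\otimes1)\alpha$. Replacing $c$ by $c(1-\hbar^ny)$ sets $\alpha=0$. The second equation then gives $\beta=y'\otimes1$. The third says that $y'$ is primitive, so $y'\in\mathfrak a$.

Next, the relation $\Delta[c,x]=[\Delta c,\Delta x]$ gives
$$\Delta D(x)=D(x)\otimes1,\qquad\Delta D(x)=1\otimes D(x)+[y',x]\otimes1.$$
Thus $D(x)$ is a scalar and $y'$ is central. Since $D$ is a derivation and $[\mathfrak a,\mathfrak a]=\mathfrak a$, we get $D=0$. Since $\mathfrak a$ has no centre, $y'=0$. This completes the induction.

Now choose a preimage of the corrected $c$ in $H_1$ which is congruent to $\mathcal O$ modulo $\hbar^2$. By Whitehead's lemma it can be made to commute with $\mathfrak g_0$, using corrections in the kernel of $H_1\to H_1'$. This is the element $\mathcal O$ of Section 5.

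If $O$ is $H$-linear, its substitution map factors through $H_1'=Hc$. Since $c$ is primitive, $\mathcal G_+(O)=O\otimes1$ and $\mathcal G_-(O)=1\otimes O$.

## Appendix B: Identification of the Yangian

The Yangian of $\mathfrak{psl}(4|4)$ is the quotient of $Y(\mathfrak{sl}(4|4))$ by the condition that the quantum Berezinian equals 1 [16]. The coefficients of the Berezinian are central, and their symbols are multiples of $\mathbf 1\,\tau^k$. The Poincaré–Birkhoff–Witt theorem therefore passes to the quotient.

Its Rees algebra is a graded quantization of $\mathfrak y$, after a rescaling of $\hbar$. It also carries an action of the diagonal torus of $GL(4|4)$. We show that it is isomorphic to $Q(\mathfrak y)$. For simple Lie algebras the corresponding uniqueness theorem is due to Drinfeld; see [17].

By (Q4) this algebra is $Q(\mathfrak y')$, where $\mathfrak y'$ is a graded, torus-equivariant deformation of $\mathfrak y$. Its bracket has degree $0$ and its cobracket has degree $-1$. The part of degree zero is $\mathfrak g$, and the part of degree $n$ is an iterated extension of $n+1$ adjoint modules.

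This extension splits. Every vector of the highest weight $\theta$ generates a highest weight module. Its composition factors are adjoint, and its $\theta$-weight space is one-dimensional, so it is a copy of $\mathfrak g$. Hence $\mathfrak y'=\mathfrak g\otimes B$ for a graded $\mathbb C[[\hbar]]$-module $B$.

The space $\mathrm{Hom}_{\mathfrak g}(\mathfrak g\otimes\mathfrak g,\mathfrak g)$ is one-dimensional. By self-duality, it embeds in the space of maps $\psi:\mathfrak g\to\mathfrak g$ of weight $\theta$ which commute with the raising operators. Such a map is determined by the diagonal matrix $\psi(E_{81})$. This matrix commutes with $E_{i,i+1}$ for $2\le i\le6$, so it equals $\mathrm{diag}(a,b,\dots,b,a')$. The vanishing of the supertrace gives $a=a'$. Modulo the identity, one parameter remains.

It follows that $[x\otimes b,y\otimes b']=[x,y]\otimes bb'$ for some product on $B$. Antisymmetry and the Jacobi identity make this product commutative and associative. It is a graded unital deformation of $\mathbb C[\tau]$, so $B=\mathbb C[\tau][[\hbar]]$.

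By degree, the cobracket vanishes on $\mathfrak g$ and has no $\hbar$-corrections on $\mathfrak g\tau$. These elements generate $\mathfrak y'$. Therefore $\mathfrak y'\cong\mathfrak y[[\hbar]]$, as required.
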